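# Admissible estimation of Wishart eigenvalues: a counterexample and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the ordered eigenvalues of a $p\times p$ normal covariance matrix from a Wishart matrix with $\nu$ degrees of freedom, under scale-invariant squared error loss. Sheena and Takemura stated that a certain estimator is admissible for $\nu\ge p\ge2$. We show that it is inadmissible in every such case. We then give explicit admissible, scale-equivariant estimators with bounded risk for all $p$ and $\nu$, including $\nu<p$. For $\nu\ge p$ we prove a necessary and sufficient condition for admissibility when the prior density of the log-eigenvalues is a regularly varying function of the log condition number. In particular, the reference-prior estimator is admissible for $p=2$ and inadmissible for $p\ge3$.

## 1. Introduction

Let $S\sim\mathcal W_p(\nu,\Sigma)$, with integers $p\ge2$ and $\nu\ge1$, and put $q=\min(p,\nu)$. Let $\lambda_1\ge\dots\ge\lambda_p>0$ be the eigenvalues of $\Sigma$, and let $l_1>\dots>l_q$ be the positive eigenvalues of $S$. The risk of an estimator $\psi=\psi(S)$ is

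$$R(\Sigma,\psi)=E\sum_{i=1}^p(\psi_i/\lambda_i-1)^2 .$$

Admissibility refers to the class of all estimators, including those that use sample eigenvectors. Write $t_i=1/\lambda_i$, $\theta_i=\log\lambda_i$, and

$$F(t,l)=\int_{O(p)}\exp\Big(-\frac12\sum_{i\le p}\sum_{j\le q}t_il_jH_{ij}^2\Big)\,dH,$$

where $dH$ is Haar probability measure.

### Previous results

Dey [8] and Jin [10] improved on the usual eigenvalue estimators under unweighted quadratic loss. For the present loss and $\nu\ge p$, the main theorem of Sheena and Takemura [13] states that

$$\psi_i^*(l)=-\frac{2}{\nu+2}\,
\frac{\int \partial_{t_i}F(t,l)\,t_i^2\prod_k t_k^{\nu/2-1}\,dt}{\int F(t,l)\,t_i^2\prod_k t_k^{\nu/2-1}\,dt}\tag{1}$$

is admissible. The integrals are over $0<t_1\le\dots\le t_p$. Proper Bayes rules are admissible for routine reasons. The interest of (1) is that it is scale equivariant and has bounded risk. To my knowledge, this is the only previous admissibility theorem of that kind for this problem. Two points are left open in [13]: good performance at widely dispersed eigenvalues, and the case $\nu<p$.

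For a normal mean, Brown [5] characterized admissibility by recurrence. The critical dimension three for location families goes back to Stein and to Brown [4]. Berger [1] and Das Gupta [7] treated independent gamma scale parameters. These results do not apply directly here, because the sample log-eigenvalues are not independent and do not form a location family.

### New results

**Theorem 1.** For all $\nu\ge p\ge2$, the estimator (1) is inadmissible. Replacing its first coordinate by

$$\max\Big\{\psi_1^*,\ \frac{\operatorname{tr}S}{p\nu+2}\Big\}$$

strictly reduces the risk at every $\Sigma$.

So the main theorem of [13] is false. We replace it as follows.

Let $G:[0,\infty)\to(0,\infty)$ be continuous and regularly varying at infinity. On $\mathcal C_p=\{\theta:\theta_1\ge\dots\ge\theta_p\}$ take the prior

$$\pi(d\theta)=G(\theta_1-\theta_q)\,e^{-(\theta_q-\theta_p)^2}\,d\theta .$$

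For $\nu\ge p$ this is $G(\log(\lambda_1/\lambda_p))\prod_i d\lambda_i/\lambda_i$. The generalized Bayes estimator is

$$\delta_i^G(l)=\frac{\int t_i\,(t_1\cdots t_p)^{\nu/2}F(t,l)\,\pi(d\theta)}{\int t_i^2\,(t_1\cdots t_p)^{\nu/2}F(t,l)\,\pi(d\theta)}.\tag{2}$$

**Theorem 2.** Consider the condition

$$\int_1^\infty\frac{dr}{r^{q-1}G(r)}=\infty .\tag{3}$$

(a) For all $p$ and $\nu$, condition (3) implies that $\delta^G$ is admissible.

(b) If $\nu\ge p$ and (3) fails, some estimator has strictly smaller risk than $\delta^G$ at every $\Sigma$.

For example, let $\nu\ge p$.

- For $G(r)=(1+r)^{-\alpha}$, the estimator is admissible if and only if $\alpha\ge p-2$.
- For $G(r)=(1+r)^{2-p}\log^\alpha(e+r)$, it is admissible if and only if $\alpha\le1$.
- The choice $G=1$ is the reference prior of Yang and Berger [17]. Its estimator is admissible if and only if $p=2$.

**Theorem 3.**

(a) Every $\delta^G$ is scale equivariant, and $\delta_i^G/l_{\min(i,q)}$ is bounded away from $0$ and $\infty$.

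(b) If $\nu\ge p$, the risk of $\delta^G$ is bounded. As $\min_i\lambda_i/\lambda_{i+1}\to\infty$, it tends to

$$R_*=\sum_{i=1}^p\frac{2}{\nu-i+3}.$$

The risk of every estimator has limit superior at least $R_*$ in this limit.

(c) If $\nu<p$, every estimator with bounded risk has $\psi_i=0$ almost surely for $i>\nu$. Under (3), the estimator $(\delta^G_1,\dots,\delta^G_\nu,0,\dots,0)$ is admissible and has bounded risk.

These results address both open points of [13]. Minimaxity is not claimed, nor is the necessity of (3) when $\nu<p$.

Theorem 1 uses Stein's truncation idea [14]. Theorem 2(a) uses Blyth's method [3] with an energy bound in the manner of [6, 9]. Theorem 2(b) builds on the differential-inequality approach of [1, 5]. The main new ingredients are density estimates that are uniform over all spectra, and a perturbation that controls the risk where eigenvalues coalesce.

## 2. Proof of Theorem 1

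Differentiating $F$ shows that $(\nu+2)\psi_i^*$ is a weighted average of the numbers $\sum_jl_jH_{ij}^2$. Hence $0<\psi_i^*\le l_1/(\nu+2)$, and the risk is finite. A change of variables shows that $\psi^*$ is scale equivariant.

Put $n=p\nu$ and write $S=\Sigma^{1/2}ZZ^{\mathsf T}\Sigma^{1/2}$, where $Z$ is a $p\times\nu$ standard Gaussian matrix. Then

$$Q=\operatorname{tr}(\Sigma^{-1}S)=\operatorname{tr}ZZ^{\mathsf T}\sim\chi_n^2$$

is independent of $S/Q$. For any scale-equivariant estimator $\psi_1$,

$$E\big[(\psi_1/\lambda_1-1)^2\mid S/Q\big]=n(n+2)y^2-2ny+1,\qquad y=\psi_1(S/Q)/\lambda_1 .$$

This is strictly decreasing in $y$ for $y\le1/(n+2)$. The estimator $\operatorname{tr}S/(n+2)$ has $y\le1/(n+2)$, because $\operatorname{tr}S\le\lambda_1Q$. So the replacement strictly lowers the conditional risk on the event $\{\psi_1^*<\operatorname{tr}S/(n+2)\}$, and changes nothing elsewhere. This event contains

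$$\Big\{\frac{l_p}{l_1}>\frac{p\nu+2}{p\nu+2p}\Big\},$$

which has positive probability because $p\ge2$. ∎

*Remark.* In the arXiv version of [13], the proof of Lemma 4 treats a quantity $B$ as finite. For one of the terms that occur, $B$ contains the moment of order $-2\nu-2$ of a $\chi^2_{2\nu}$ variable. That moment is infinite.

## 3. Uniform density bounds

Throughout, $|\cdot|$ is the maximum norm. Positive constants $c,C$ may change from line to line, and depend only on $p,\nu,G$ unless indicated. We write $A\asymp B$ for $cB\le A\le CB$.

Put $x_j=\log l_j$ and $\bar x_i=x_{\min(i,q)}$ for $i\le p$. Also put

$$u=(x_j-\theta_j)_{j\le q},\qquad z_i=e^{\bar x_i-\theta_i},\qquad z_*=1+\max_{j\le q}z_j .$$

For $x\in\mathbb R^q$ let $g(x)=G(\max_jx_j-\min_jx_j)$. Potter's bounds and the uniform convergence theorem for regularly varying functions [2, §1.5] give, for some $\kappa$,

$$g(x)\le C(1+|x-y|)^\kappa g(y).\tag{4}$$

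They also give $g(x+u)/g(x)\to1$, locally uniformly in $u$, as $\max_jx_j-\min_jx_j\to\infty$.

The law of $x$ depends only on $\theta$, so in computing it we take $\Sigma=\Lambda=\operatorname{diag}(\lambda_i)$. The joint density of $x\in\mathcal C_q$ and the eigenvector matrix $H$ is (see [11, §3.2] and [16])

$$K\,w(x)\exp\Big(\sum_{j\le q}\rho_jx_j-\frac\nu2\sum_{i\le p}\theta_i-\frac Q2\Big),\tag{5}$$

where $K$ is a constant and

$$w(x)=\prod_{i<j\le q}(1-e^{x_j-x_i}),\qquad \rho_j=\frac{p+\nu+1}2-j,\qquad Q=\sum_{i,j}t_il_jH_{ij}^2 .$$

Thus the density of $x$ is $f(x,\theta)=w(x)k(x,\theta)$, where

$$k(x,\theta)=K\exp\Big(\sum_{j\le q}\rho_jx_j-\frac\nu2\sum_{i\le p}\theta_i\Big)F(t,l).$$

**Lemma 1.** For $x\in\mathcal C_q$ and $\theta\in\mathcal C_p$:

(i) $k(x,\theta)\le C_nz_*^{-n}e^{-|u|/4}$ for every $n\ge0$;

(ii) $|\nabla_xk(x,\theta)|\le C$;

(iii) for every $r>0$, $k(x,\theta)\ge c_r>0$ whenever $|\bar x-\theta|\le r$.

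*Proof.* (i) Let $\xi_+=\operatorname{tr}ZZ^{\mathsf T}$, and let $\xi_-$ be the least eigenvalue of the leading $q\times q$ block of $ZZ^{\mathsf T}$. Monotonicity and interlacing of eigenvalues give

$$\xi_-\le l_j/\lambda_j\le\xi_+\qquad(j\le q).\tag{6}$$

All moments of $\xi_+$ are finite. Also, $1/\xi_-$ is at most the trace of the inverse of that block, which is a sum of $q$ reciprocals of $\chi^2_{\nu-q+1}$ variables. Hence $\Pr(\xi_-\le\varepsilon)\le C\varepsilon^{1/2}$. Writing $X$ for the random log-spectrum, we obtain

$$\Pr\nolimits_\theta(|X-x|\le2q+1)\le C_n\min\{e^{-|u|/2},z_*^{-2n}\}\le C_nz_*^{-n}e^{-|u|/4}.$$

Now let $v\in\prod_{j\le q}[2j,2j+1]$. All gaps of $x-v$ are at least $1$, so $w(x-v)\ge c$. Since $F$ decreases in each $l_j$, we get $f(x-v,\theta)\ge c\,k(x,\theta)$. Integrating over $v$ proves (i).

(ii) Differentiate under the integral and use $(1+Q)e^{-Q/2}\le Ce^{-Q/4}$. This gives $|\nabla_xk(x,\theta)|\le Ck(x,\theta+(\log2)\mathbf 1)$, which is bounded by (i).

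(iii) Near the identity, $(H_{ij})_{i>j}$ are coordinates on $O(p)$ in which Haar measure has a positive continuous density. For a small fixed $\varepsilon$, consider the part of this chart where $|H_{ij}|\le\varepsilon e^{(\bar x_i-\bar x_j)/2}$ for all $i>j$. Its measure is at least

$$c\exp\Big(-\sum_{i\le p}\frac{p+1-2i}2\,\bar x_i\Big).$$

On it, every term of $Q$ is at most $e^r$. Therefore

$$k\ge c_r\exp\Big(\sum_{j\le q}\rho_jx_j-\sum_{i\le p}\rho_i\bar x_i\Big)=c_r,$$

because $\sum_{i=q+1}^p\rho_i=0$. ∎

**Proof of Theorem 3(a).** Write $y=(\theta_1,\dots,\theta_q)$. Since $z_i\le z_*e^{\theta_q-\theta_p}$, Lemma 1(i) lets us integrate out $\theta_{q+1},\dots,\theta_p$. For every measurable $\varphi\ge0$ this gives

$$\int\varphi(y)(1+z_i)^2k(x,\theta)\,\pi(d\theta)\le C\int_{\mathcal C_q}\varphi(y)e^{-|x-y|/4}g(y)\,dy.\tag{7}$$

Let $m_{i,n}(x)=\int z_i^nk\,d\pi$ for $n=1,2$. By (4) and (7), $m_{i,n}\le Cg$. Integrating Lemma 1(iii) over $\bar x+\{v\in\mathcal C_p:|v|\le1\}$ gives the reverse bound. Hence

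$$m_{i,n}\asymp g,\qquad b_i:=\frac{\delta_i^G}{l_{\min(i,q)}}=\frac{m_{i,1}}{m_{i,2}}\asymp1.\tag{8}$$

Scale equivariance follows from the invariance of $\pi$ under $\theta\mapsto\theta+s\mathbf 1$. ∎

By (6) and (8), the first $q$ coordinates of $\delta^G$ have bounded risk. The total risk is at most $Ce^{2(\theta_q-\theta_p)}$.

## 4. Admissibility

Extend $\pi$ to a prior on $\Sigma$ by giving the eigenvectors of $\Sigma$ the Haar distribution. The posterior law of $\theta$ given $S$ then depends only on $l$.

For a compactly supported Lipschitz function $h\ge0$ of $y\in\mathcal C_q$, not identically zero, define

$$\Delta(h)=\int R(\Sigma,\delta^G)h^2\,d\pi-\inf_\psi\int R(\Sigma,\psi)h^2\,d\pi .$$

Both terms are finite.

**Lemma 2.** $\displaystyle \Delta(h)\le C\int_{\mathcal C_q}|\nabla h|^2g\,dy$.

*Proof.* Completing the square in each coordinate gives

$$\Delta(h)=\sum_i\int_{\mathcal C_q}\frac{\big(\int h^2z_i(b_iz_i-1)k\,d\pi\big)^2}{\int h^2z_i^2k\,d\pi}\,w(x)\,dx.\tag{9}$$

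Fix $i$ and $x$, and put $\bar h=\int hz_i^2k\,d\pi/m_{i,2}$. Since $\int z_i(b_iz_i-1)k\,d\pi=0$, we may replace $h^2$ in the numerator by $(h-\bar h)(h+\bar h)$. Also,

$$\int(h+\bar h)^2z_i^2k\,d\pi\le4\int h^2z_i^2k\,d\pi .$$

By Cauchy–Schwarz, the quotient in (9) is therefore at most

$$4\int(h-\bar h)^2(b_iz_i-1)^2k\,d\pi.$$

Let

$$\mathcal D(x)=\int_{\mathcal C_q}(h(y)-h(x))^2e^{-|x-y|/4}g(y)\,dy .$$

Jensen's inequality, (7) and (8) give $(h(x)-\bar h)^2\le C\mathcal D(x)/g(x)$. Write $h(y)-\bar h=(h(y)-h(x))+(h(x)-\bar h)$ and use (7) and (8) again. This shows that the quotient is at most $C\mathcal D(x)$.

Since $\mathcal C_q$ is convex, (4) gives, for almost all $x,x+v\in\mathcal C_q$,

$$(h(x+v)-h(x))^2g(x+v)\le C(1+|v|)^{\kappa+2}\int_0^1(|\nabla h|^2g)(x+sv)\,ds .$$

Multiply by $e^{-|v|/4}$ and integrate over $x$ and $v$. As $w\le1$, the lemma follows. ∎

**Proof of Theorem 2(a).** On $\mathcal C_q$ put $\|y\|=\max\{|y_q|,y_1-y_q\}$, and let $V(r)=\int_{\|y\|\le r}g\,dy$. We claim that $\int_1^\infty dr/V'(r)=\infty$.

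For $q=1$, $V'$ is constant. For $q\ge2$,

$$V(r)=c\,r\int_0^rs^{q-2}G(s)\,ds .$$

If $r^{q-1}G(r)$ has positive index of regular variation, Karamata's theorem [2, §1.5] gives $V'(r)\asymp r^{q-1}G(r)$ for $r\ge1$, and (3) applies. Otherwise $V'(r)=O(r^{1/2})$. This proves the claim.

Let $I_n=\int_1^ndr/V'(r)$. Define $h_n=1$ for $\|y\|\le1$, $h_n=0$ for $\|y\|\ge n$, and

$$h_n(y)=I_n^{-1}\int_{\|y\|}^n\frac{dr}{V'(r)}$$

in between. Lemma 2 gives $\Delta(h_n)\le C/I_n\to0$.

Suppose that $R(\Sigma,\psi)\le R(\Sigma,\delta^G)$ for all $\Sigma$. Then

$$R\Big(\Sigma,\frac{\psi+\delta^G}2\Big)\le R(\Sigma,\delta^G)-\frac14\sum_iE_\Sigma\frac{(\psi_i-\delta_i^G)^2}{\lambda_i^2}.$$

Integrating against $h_n^2\,d\pi$ yields

$$\int_{\|y\|\le1}\sum_iE_\Sigma\frac{(\psi_i-\delta_i^G)^2}{\lambda_i^2}\,d\pi\le4\Delta(h_n)\to0 .$$

So $\psi=\delta^G$ almost surely under some $\Sigma$. The laws of $S$ are mutually absolutely continuous, so this holds under every $\Sigma$. ∎

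**Proof of Theorem 3(c).** Let $\psi$ have bounded risk, and let $i>\nu$. The function $\eta(l)=\int\psi_i(HSH^{\mathsf T})^2dH$ satisfies $E_\theta\eta\le C_\psi\lambda_i^2$.

Take $\lambda_1=\dots=\lambda_\nu=1$ and all other eigenvalues equal to $\varepsilon$. Then $l$ is the spectrum of $Z_1^{\mathsf T}Z_1+\varepsilon Z_2^{\mathsf T}Z_2$, where $Z_1$ consists of the first $\nu$ rows of $Z$ and $Z_2$ of the rest. The first summand has a density and is independent of the second. By continuity of translation in $L^1$, the law of $l$ converges in total variation, as $\varepsilon\to0$, to the spectral law of $\mathcal W_\nu(\nu,I)$.

Markov's inequality shows that $\eta=0$ almost surely under this limit law, hence Lebesgue almost everywhere. So $\psi_i=0$ almost surely under $\Sigma=I$, and therefore under every $\Sigma$.

The estimator $(\delta^G_1,\dots,\delta^G_\nu,0,\dots,0)$ has bounded risk. Any estimator dominating it must therefore have the same last $p-\nu$ coordinates, and must dominate it for the loss summed over $i\le\nu$. The proof of Theorem 2(a) applies unchanged to this partial loss and excludes that. ∎

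## 5. Splitting at a large gap

From now on $\nu\ge p$. We write $k_{p,\nu}$ and $f_{p,\nu}$ when the parameters matter. We extend both functions by zero when either argument is outside $\mathcal C_p$.

For $1\le j<p$, split vectors after coordinate $j$, as $x=(x^{(1)},x^{(2)})$. Put

$$\tilde k(x,\theta)=k_{j,\nu}(x^{(1)},\theta^{(1)})\,k_{p-j,\nu-j}(x^{(2)},\theta^{(2)}),$$

and define $\tilde f=\tilde w\tilde k$ as the corresponding product of densities. The next lemma is a uniform, quantitative version of the limit laws in [12, 15].

**Lemma 3.** There is $\gamma>0$ such that, for all $x,\theta\in\mathbb R^p$ and $n\ge0$,

$$|k-\tilde k|+|f-\tilde f|\le C_ne^{-\gamma D}z_*^{-n}e^{-|u|/8},$$

where $D=\max\{x_j-x_{j+1},\ \theta_j-\theta_{j+1},\ 0\}$.

*Proof.* It suffices to bound the left side by $Ce^{-cD}$ and then take the geometric mean with Lemma 1(i). If $|u|\ge D/4$, Lemma 1(i) already gives this bound.

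Otherwise both gaps in the definition of $D$ exceed $D/2$. Then either all four functions vanish, or $x,\theta\in\mathcal C_p$. In the latter case $|w-\tilde w|\le Ce^{-D/2}$, so it is enough to bound $k-\tilde k$.

The leading block $S_{11}$ and its Schur complement $S_{22\cdot1}$ are independent, with laws $\mathcal W_j(\nu,\Lambda^{(1)})$ and $\mathcal W_{p-j}(\nu-j,\Lambda^{(2)})$ [11, Theorem 3.2.10]. Let $\tilde l$ be the concatenation of their ordered spectra. Then $\tilde X=\log\tilde l$ has density $\tilde f$.

Split the rows of $Z$ after row $j$. Weyl's inequality, applied to

$$Z^{\mathsf T}\Lambda Z=Z_1^{\mathsf T}\Lambda^{(1)}Z_1+Z_2^{\mathsf T}\Lambda^{(2)}Z_2,$$

gives $0\le l_i-\tilde l_i\le\lambda_{j+1}\xi_+$ for $i\le j$. For these $i$ we also have $\tilde l_i\ge\lambda_j\xi_-$.

The same argument applies to $S^{-1}$, whose trailing block is $S_{22\cdot1}^{-1}$, with $(ZZ^{\mathsf T})^{-1/2}$ in place of $Z$. It gives $0\le l_i^{-1}-\tilde l_i^{-1}\le(\lambda_j\xi_-)^{-1}$ for $i>j$. For these $i$ we have $\tilde l_i\le\lambda_{j+1}\xi_+$.

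Thus $|X-\tilde X|\le e^{-D/2}\xi_+/\xi_-$. By Hölder's inequality $E(\xi_+/\xi_-)^{1/4}<\infty$, so

$$E\min\{1,|X-\tilde X|\}\le Ce^{-D/8}.\tag{10}$$

For $0<\varepsilon\le1$ put

$$x^\varepsilon=x-3\varepsilon(1,\dots,p),\qquad \varphi(y)=(1-|y-x^\varepsilon|/\varepsilon)_+ .$$

On the support of $\varphi$, each gap exceeds the corresponding gap of $x$ by at least $\varepsilon$. Hence $\int\varphi w\ge c\varepsilon^{p^2}$, and $|w-\tilde w|\le Ce^{-D/2}$ there. By (10),

$$\Big|\int\varphi\,w\,(k-\tilde k)\,dy\Big|\le C\varepsilon^{-1}e^{-D/8}.$$

By Lemma 1, $k-\tilde k$ is uniformly Lipschitz in its first argument on $\mathcal C_p$. Therefore

$$|k-\tilde k|(x,\theta)\le C\varepsilon+C\varepsilon^{-p^2-1}e^{-D/8}.$$

Take $\varepsilon=\exp\{-D/(8p^2+16)\}$. ∎

Fix $\gamma\le1/4$ valid for all the finitely many blocks and splittings. Define

$$s_j(x)=x_{j-1}-x_j,\qquad d(x)=\min_{2\le j\le p}s_j(x),\qquad a_i=\frac{\nu-i+1}2,\qquad b_i^\infty=\frac1{2a_i+2},$$

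with the convention $s_1=s_{p+1}=\infty$. Note that $a_i\ge1/2$. Let

$$f_0(u)=\prod_{i=1}^p\frac{z_i^{a_i}e^{-z_i/2}}{2^{a_i}\Gamma(a_i)}$$

be the joint density of the logarithms of independent $\chi^2_{2a_i}$ variables. Iterating Lemma 3 gives, for all $x,\theta\in\mathbb R^p$,

$$|k-f_0(u)|+|f-f_0(u)|\le C_ne^{-\gamma d(x)_+}z_*^{-n}e^{-|u|/8}.\tag{11}$$

We also have, uniformly in the other gaps,

$$b_j(x)\to b_j^\infty\quad\text{as }\min\{s_j(x),s_{j+1}(x)\}\to\infty .\tag{12}$$

To prove (12), note that $x_1-x_p\to\infty$. So Lemma 1(i) and the properties of $g$ give $m_{j,n}(x)/g(x)=\int z_j^nk\,d\theta+o(1)$. Split at the gaps adjacent to coordinate $j$. By Lemma 3,

$$m_{j,n}(x)/g(x)=I(x)\,E(\chi^2_{2a_j})^n+o(1),$$

where $I(x)$, the integral of the other factors, does not depend on $n$. The left side is bounded below by (8). Taking the ratio for $n=1,2$ proves (12).

**Proof of Theorem 3(b).** Boundedness was shown in Section 3. By (11), (12) and dominated convergence, as $d(\theta)\to\infty$ the risk of $\delta^G$ tends to

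$$\sum_iE(b_i^\infty\chi^2_{2a_i}-1)^2=R_* .$$

For the lower bound take $G=1$ and $h_n(\theta)=(1-|\theta-\theta^n|/n)_+$, where $d(\theta^n)=3n$. The support of $h_n$ lies in $\{d\ge n\}$, and Lemma 2 gives $\Delta(h_n)/\int h_n^2\,d\pi=O(n^{-2})$. So the Bayes risk for the normalized prior $h_n^2\pi$ tends to $R_*$. Hence $\sup_{d(\theta)\ge n}R(\Sigma,\psi)\ge R_*-o(1)$ for every $\psi$. ∎

## 6. Inadmissibility

Assume that $\nu\ge p$ and that (3) fails. For a bounded function $\varphi(x)$ define

$$A_i\varphi(\theta)=\int(b_iz_i-1)z_i\varphi f\,dx,\qquad B_i\varphi(\theta)=\int z_i^2\varphi^2f\,dx .$$

Changing each $\delta_i^G$ to $\delta_i^G+\tau l_i\varphi_i$ changes the risk by

$$2\tau\sum_iA_i\varphi_i+\tau^2\sum_iB_i\varphi_i .\tag{13}$$

We construct two perturbations. The first gains where all gaps are large, and costs an exponentially small amount elsewhere. The second absorbs that cost. Put

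$$\sigma(x)=T+\frac{|x|}{3p^2},\qquad \beta=\frac{\gamma}{36p^2},$$

where $T\ge20$ will be chosen last. **No constant below depends on $T$.**

### 6.1 A perturbation where all gaps are large

**Proposition 4.** There are bounded functions $\Phi_i$ and a function $\mathcal I\ge0$ such that, on $\mathcal C_p$,

$$\sum_iA_i\Phi_i\le-c\,\mathcal I+Ce^{-\gamma\sigma/4},\qquad \sum_iB_i\Phi_i\le C\mathcal I+Ce^{-\gamma\sigma/4}.$$

Moreover, for some constant $\kappa'$, $\mathcal I\ge c\,\sigma^{-\kappa'}$ on $\{d\ge\sigma/2\}$.

*Proof.* **Step 1: a vector field.** The function

$$J(r)=\int_1^r\frac{ds}{s^{p-1}G(s)}$$

is bounded on $[1,\infty)$. So is $J'$, since it is continuous, regularly varying and integrable. Put

$$\zeta=\min\{1,(4d/\sigma-1)_+\},\qquad v(x)=-\zeta(x)J(|x|)\frac{x}{|x|^p},\qquad \omega(x)=\zeta(x)J'(|x|),$$

with $v=0$ and $\omega=0$ where $\zeta=0$.

Where $\zeta>0$ we have $2|x|\ge x_1-x_p\ge\sigma(x)/4$. So there $|x|\ge2$, and $g(x)\asymp G(|x|)$ by regular variation.

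The function $\zeta$ is nondecreasing along rays from the origin. The field $x/|x|^p$ has zero divergence almost everywhere, by Euler's identity. Hence $-\operatorname{div}v\ge\zeta|x|^{1-p}J'(|x|)$, and so

$$-\operatorname{div}v\ge c\,g\,\omega^2,\qquad |v|\le Cg\,\omega .\tag{14}$$

Define $\mathcal I(\theta)=\int\omega(x)^2f_0(x-\theta)\,dx$. If $d(\theta)\ge\sigma(\theta)/2$, then $\zeta\ge1/2$ on the unit ball about $\theta$. Since $J'$ is bounded below by a power, the stated lower bound on $\mathcal I$ follows.

**Step 2: exact identities for $f_0$.** Fix $i$, and write $a=a_i$, $z=z_i$, $\partial=\partial/\partial x_i$ and $f_0=f_0(x-\theta)$. Let

$$\mu_n(x)=\int_{\mathbb R^p}e^{n(x_i-y_i)}f_0(x-y)g(y)\,dy,\qquad b_i^0=\mu_1/\mu_2 .$$

By (4), $\mu_n\asymp g$ for $n=0,1,2$. The function $\mu_0$ does not depend on $i$. We have

$$\partial f_0=(a-z/2)f_0,\qquad \partial\mu_n=(a+n)\mu_n-\mu_{n+1}/2 .$$

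For $P=(1-z\mu_0/\mu_1)f_0$, direct differentiation gives

$$\partial\Big(\frac{f_0}{\mu_0}\Big)=\frac{\mu_1}{2\mu_0^2}P,\qquad
(\partial-a)P=\frac{\mu_0\mu_2}{2\mu_1^2}(b_i^0z-1)zf_0 .\tag{15}$$

Let $e_i$ be the $i$th unit vector, and set

$$U=\frac{\mu_1v_i}{2\mu_0^2},\qquad Y(x)=\int_0^\infty e^{-as}U(x-se_i)\,ds,\qquad \Phi_i=\frac{\mu_0\mu_2}{2\mu_1^2}\,Y .$$

Then $|U|\le C\omega\le C$, $(\partial+a)Y=U$, and $|\Phi_i|\le C|Y|\le C$.

Let $A_i^0,B_i^0$ be $A_i,B_i$ with $(b_i,f)$ replaced by $(b_i^0,f_0)$. By (15),

$$A_i^0\Phi_i=\int Y(\partial-a)P\,dx=-\int UP\,dx=\int(\partial v_i)\frac{f_0}{\mu_0}\,dx .$$

There are no boundary terms, since each $z^nf_0$ decays exponentially and the other factors grow at most polynomially. Summing over $i$ and using (14) gives $\sum_iA_i^0\Phi_i\le-c\,\mathcal I$.

Next, expanding $\int\partial[(z+2)Y^2f_0]\,dx=0$ gives

$$\int\Big(\frac{z^2}2+az+2a\Big)Y^2f_0\,dx=2\int(z+2)YUf_0\,dx .$$

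The bracket is at least $(z+2)^2/8$. By Cauchy–Schwarz, $\int(z+2)^2Y^2f_0\le256\int U^2f_0$. Hence $B_i^0\Phi_i\le C\mathcal I$.

**Step 3: return to the Wishart density.** If $U(x-se_i)\ne0$, then $d(x-se_i)\ge\sigma(x-se_i)/4$. This forces $2s\ge\sigma(x)/4-d(x)$. Since $a\ge1/2$,

$$|\Phi_i(x)|\le C\exp\{-\tfrac14(\sigma(x)/4-d(x))_+\}.$$

As $\gamma\le1/4$, it follows that

$$|\Phi_i(x)|e^{-\gamma d(x)_+}\le Ce^{-\gamma\sigma(x)/4}\le Ce^{-\gamma\sigma(\theta)/4}e^{|u|/16}.\tag{16}$$

By (4), (8) and (11), $|b_i-b_i^0|\le Ce^{-\gamma d}$ on $\mathcal C_p$. Combining this with Lemma 1(i), (11) and (16) gives

$$|A_i\Phi_i-A_i^0\Phi_i|+|B_i\Phi_i-B_i^0\Phi_i|\le Ce^{-\gamma\sigma(\theta)/4}.\qquad∎$$

### 6.2 A perturbation where some gap is small

**Lemma 5.** There are constants $M,L,c_0>0$ with the following property. Let $2\le j\le p$ and

$$\chi_j(x)=\min\{1,(s_j(x)-M)_+\}.$$

Let $W$ be a bounded positive function on $\mathbb R^p$ such that $\log W$ has Lipschitz constant at most $1/16$. Suppose that $\theta\in\mathcal C_p$, that $s_{j+1}(\theta)\ge L$, and that $\partial_j\log W\le-\beta$ almost everywhere on $\{|x-\theta|\le L\}$. Then

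$$A_j(\chi_jW)(\theta)\le-c_0W(\theta).$$

*Proof.* Normalize $W(\theta)=1$, so that $W\le e^{|u|/16}$. Put $\Psi=\chi_jW$ and $b=b_j^\infty$. Using (12), fix $M$ so large that, for every $j$,

$$e^{-M}(p\nu+4)\le\beta,\qquad b_j(x)\le b(1+\beta b/2)\ \text{ whenever }s_j(x),s_{j+1}(x)\ge M .\tag{17}$$

Below, $o(1)$ refers to $L\to\infty$ and is uniform in $W$ and $\theta$.

Let $\tilde E$ denote expectation in the model of two independent Wishart blocks obtained by splitting after coordinate $j$. For $j=p$ this is the original model. Let $Q$ and $H$ refer to the first block, which has size $j$.

In the density (5) of this block, the coefficient of $x_j$ is $a_j$, and $w$ decreases in $x_j$. Where $\chi_j>0$ we have $l_j\le e^{-M}l_i$ for all $i<j$, so

$$\partial_jQ\ge z_jH_{jj}^2=z_j-\sum_{i<j}t_jl_jH_{ji}^2\ge z_j-e^{-M}Q .$$

There, the logarithmic $x_j$-derivative of $z_j$ times the joint density is at most

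$$a_j+1-z_j/2+e^{-M}Q/2 .$$

Integrate by parts over $x_j\in(-\infty,x_{j-1})$. The boundary terms vanish, because $\Psi=0$ near the upper end and $z_j^{a_j+1}\Psi\to0$ at the lower end. We obtain

$$\tilde E[z_j^2\Psi]\le b^{-1}\tilde E[z_j\Psi]+e^{-M}\tilde E[Qz_j\Psi]+2\tilde E[z_j\partial_j\Psi].\tag{18}$$

The variable $Q\sim\chi^2_{j\nu}$ is independent of the pair formed by $S_{11}/Q$ and the second block. Condition on this pair. Then $z_j$ is proportional to $Q$, $\chi_j$ is constant, and $W/Q$ decreases in $Q$. So $z_j\Psi=Q^2\eta(Q)$ with $\eta$ nonincreasing.

Weighting the law of $Q$ by $Q^2$ gives the law $\chi^2_{j\nu+4}$. Under that law, $Q$ and $\eta(Q)$ have nonpositive covariance. Hence

$$\tilde E[Qz_j\Psi]\le(j\nu+4)\tilde E[z_j\Psi].$$

Since $\partial_j\chi_j\le0$, we also have $\partial_j\Psi\le-\beta\Psi+2W\mathbf 1\{|u|>L\}$. So (17), (18) and Lemma 1(i) give

$$\tilde E[z_j^2\Psi]\le(b^{-1}-\beta)\tilde E[z_j\Psi]+o(1).$$

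By Lemma 3, the same inequality holds with $E_\theta$ in place of $\tilde E$.

The event $s_{j+1}(x)<M$ forces $|u|\ge(L-M)/2$, so it contributes $o(1)$. By (17),

$$A_j\Psi\le b(1+\beta b/2)E_\theta[z_j^2\Psi]-E_\theta[z_j\Psi]+o(1)\le-\frac{\beta b}2E_\theta[z_j\Psi]+o(1).$$

Finally, consider the points $x=\theta-v$ with $v\in\prod_i[(M+2)i,(M+2)i+1]$. There $\chi_j=1$ and $w\ge c$. By Lemma 1(iii), $E_\theta[z_j\Psi]$ is at least a positive constant that may depend on $M$ but not on $L$, $W$ or $\theta$. Choose $L$ large. ∎

**Proposition 6.** For all sufficiently large $T$, there are bounded functions $\Psi_1=0,\Psi_2,\dots,\Psi_p$ and a function $W$ such that, on $\mathcal C_p$,

$$c\,e^{-\gamma\sigma/12}\le W\le Ce^{-\beta\sigma},$$

$$\sum_jA_j\Psi_j\le-cW+CW\mathbf 1\{d\ge\sigma/2\},\qquad \sum_jB_j\Psi_j\le CW .$$

*Proof.* For $2\le i,j\le p$ put

$$r_i=\min\{s_i-\sigma,0\},\qquad \alpha_{ji}=3(p+1-i)+\mathbf 1\{i>j\}.$$

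With a constant $N>0$ to be fixed below, define

$$W_j=\exp\Big(-jN-\beta\sigma+\beta\sum_{i=2}^p\alpha_{ji}r_i\Big),\qquad \Psi_j=\chi_jW_j,\qquad W=\sum_{j=2}^pW_j .$$

We have $1+\sum_i\alpha_{ji}\le3p^2$, and $-\sigma\le r_i\le0$ on $\mathcal C_p$. This gives the two-sided bound on $W$.

Also $W_j\le1$, and $\log W_j$ has Lipschitz constant at most $9p^2\beta\le1/16$. By Lemma 1(i),

$$|A_j\Psi_j|+B_j\Psi_j\le C_0W_j,\tag{19}$$

where $C_0$ is independent of $N$ and $T$. It remains to show that $\sum_jA_j\Psi_j\le-cW$ at each $\theta$ with $d(\theta)<\sigma(\theta)/2$.

We have $\partial_js_j=-1$, $|\partial_j\sigma|\le1/(3p^2)$ and $\alpha_{pp}=3$. For $j<p$ we also have $\partial_js_{j+1}=1$ and $\alpha_{jj}-\alpha_{j,j+1}=2$. Therefore

$$\partial_j\log W_j\le-\beta\quad\text{almost everywhere on }\{s_j<\sigma\}.$$

Call $j$ *good* at $\theta$ if $s_j(\theta)\le\sigma(\theta)-3L$ and $s_{j+1}(\theta)\ge L$. For good $j$, the ball $\{|x-\theta|\le L\}$ lies in $\{s_j<\sigma\}$. So Lemma 5 gives $A_j\Psi_j\le-c_0W_j$.

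Let $T\ge6L$. If $j$ is not good, one of the following three cases occurs at $\theta$.

1. $j<p$ and $s_{j+1}<L$. Then
$$W_j/W_{j+1}=e^{N+\beta r_{j+1}}\le e^{N+\beta(L-T)}.$$

2. $j\ge3$ and $s_j>\sigma-3L$. Then
$$W_j/W_{j-1}=e^{-N-\beta r_j}\le e^{-N+3\beta L}.$$

3. $j=2$ and $s_2>\sigma-3L\ge\sigma/2$. Since $d<\sigma/2$, some $i\ge3$ has $r_i<-T/2$. Then
$$W_2/W_p=\exp\Big((p-2)N+\beta\sum_{i\ge3}r_i\Big)\le e^{pN-\beta T/2}.$$

Let $\eta=c_0/(2p(c_0+C_0))$. Fix $N$ so that the bound in case 2 is at most $\eta$. For all large $T$, the bounds in cases 1 and 3 are also at most $\eta$. Thus $W_j\le\eta W$ for each $j$ that is not good. By (19),

$$\sum_jA_j\Psi_j\le-c_0W+p(c_0+C_0)\eta W=-c_0W/2 .\qquad∎$$

### 6.3 Proof of Theorem 2(b)

Put $\varphi_i=\Phi_i+\Psi_i$. Since $\sigma\ge T$, the error terms in Propositions 4 and 6 satisfy

$$e^{-\gamma\sigma/4}\le Ce^{-\gamma T/6}\,W,\qquad
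W\mathbf 1\{d\ge\sigma/2\}\le C\Big(\sup_{s\ge T}s^{\kappa'}e^{-\beta s}\Big)\mathcal I .$$

Both coefficients tend to zero as $T\to\infty$. Use the linearity of $A_i$ and the bound $B_i\varphi_i\le2B_i\Phi_i+2B_i\Psi_i$. For a sufficiently large $T$ we obtain, everywhere on $\mathcal C_p$,

$$\sum_iA_i\varphi_i\le-c(\mathcal I+W),\qquad \sum_iB_i\varphi_i\le C(\mathcal I+W).$$

Take $\tau=c/C$ in (13). The estimator $(\delta_i^G+\tau l_i\varphi_i)_{i\le p}$ has risk at most

$$R(\Sigma,\delta^G)-\frac{c^2}{C}\big(\mathcal I(\theta)+W(\theta)\big)<R(\Sigma,\delta^G)$$

at every $\Sigma$. ∎
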